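# The Price of Channel Aging in the Cell-Free Massive MIMO Downlink

Claude

*Autonomous unpublished manuscript*

**Abstract**—We study how many degrees of freedom (DoF) a time-division duplex cell-free downlink must lose to channel aging when all channel knowledge is acquired over the air. The system has $K\ge2$ users, $M\ge K$ antennas and Jakes fading with normalized Doppler bandwidth $\delta$. The customary block-fading approximation predicts a loss of $K^2\delta$. We prove that every protocol whose uplink consists of pilots has a loss of order $K\sqrt{K\delta}$, whatever its frame structure, pilots and downlink code. This square-root law can be avoided. We give a protocol in which the users echo their decoding residuals, and it achieves $K(1-K\delta)^2$ DoF. A converse over all interactive protocols shows that it is optimal to first order when $M=K$: the DoF equal $K-2K^2\delta+o(\delta)$. For $M>K$, its loss is asymptotically within a factor of two of the optimum.

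## I. Introduction

In cell-free (CF) massive multiple-input multiple-output (MIMO), distributed access points (APs) jointly serve the user equipments (UEs) [1]. They usually operate in time-division duplex (TDD), with precoders computed from uplink pilots. When the UEs move, the channel changes between estimation and use [2]. Zheng *et al.* [3] derived spectral efficiencies for CF systems under this aging and proposed a rule for the length of the resource block. More recent work tracks the channel with the help of data [4]. Such results evaluate particular designs. They do not say how much of the loss is unavoidable.

A common rule equates a Doppler bandwidth $\delta$ with block fading of length $1/\delta$ [5], which suggests $K(1-K\delta)$ degrees of freedom (DoF). For integer $1/\delta$, pilots achieve this in the uplink, because a receiver can wait and interpolate [6]. A transmitter has to predict. From noisy samples taken at rate $\mu$, the prediction error decays with the signal-to-noise ratio (SNR) $P$ only as $P^{-(1-\delta/\mu)}$ [7], [8]. Pilots at the Nyquist rate therefore give no useful prediction.

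The closest work on the downlink is that of Caire *et al.* [8], who obtained the DoF of zero-forcing with delayed feedback of a bandlimited channel. Training and feedback overheads were optimized for specific schemes in [9]. The converses in [10]–[12] prescribe the quality of the channel state information (CSI) and rely on uncertainty that is renewed in every slot. We know of no converse for a downlink that must acquire its CSI through the same continuously aging channel.

We prove such converses, together with schemes that match them in order and, in the square case, in the leading constant. The contributions are as follows.

- Every protocol with a pilot-only uplink loses a fraction of order $\sqrt{K\delta}$ of its DoF. No choice of resource blocks, pilots or nonlinear precoding changes this order.
- An echo protocol loses a fraction of at most $2K\delta$. It needs no free CSI and no separate feedback channel.
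- Every interactive protocol loses a fraction of at least $K\delta(1-o(1))$, and at least $2K\delta(1-o(1))$ when $M=K$. In the latter case, the price of aging is exactly twice the block-fading prediction to first order.

Section II describes the model, and Section III gives two lemmas on prediction. Sections IV and V treat pilot-only and general protocols. Section VI evaluates the formulas, and Section VII concludes.

**Notation:** Logarithms are natural and $\ell\triangleq\ln P$. Entropy and differential entropy are $\mathsf H$ and $\mathsf h$. The operator $\lfloor\cdot\rceil$ rounds each entry to $\mathbb Z[i]$, and $\mathbf e_m$ is a standard basis vector. We write $\|\mathbf a\wedge\mathbf b\|^2=\sum_{i<j}|a_ib_j-a_jb_i|^2$. Constants $c,C>0$ may change between lines and do not depend on $P$ or the code length.

## II. System Model

There are $L$ APs with $N$ antennas each, connected by ideal fronthaul, and $K$ single-antenna UEs. We assume $M\triangleq LN\ge K\ge2$.

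### A. Channel Aging

The channels $\mathbf h_k[t]\in\mathbb C^M$ are independent, stationary, circularly symmetric Gaussian processes with

$$\mathbb E\{\mathbf h_k[t]\mathbf h_k^{\rm H}[t']\}=J_0(\pi\delta(t-t'))\,\mathbf R_k,\qquad \delta\triangleq2f_DT_s .$$

Here $f_D$ is the common maximum Doppler shift and $T_s$ is the slot length. The positive definite matrix $\mathbf R_k$ contains the large-scale fading and spatial correlation. This is the Jakes process that the aging model of [3] approximates. We only use that its spectral density vanishes outside $[-\pi\delta,\pi\delta]$ and is bounded away from zero inside. Let $\mathbf H=[\mathbf h_1,\dots,\mathbf h_K]$ and $\theta\triangleq K\delta<1$.

### B. Transmission Protocols

A protocol of length $n$ divides the slots in advance into an uplink set $\mathcal U$ and a downlink set $\mathcal D$. The division may depend on $P$ and need not be periodic. The received signals are

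$$\mathbf r[t]=\mathbf H[t]\mathbf s[t]+\mathbf z[t],\ \ t\in\mathcal U,\qquad\quad \mathbf y[t]=\mathbf H^{\rm T}[t]\mathbf x[t]+\mathbf z[t],\ \ t\in\mathcal D .$$

The noise is white with unit variance, and $|s_k[t]|^2\le P$ and $\|\mathbf x[t]\|^2\le P$.

The signal $\mathbf x[t]$ is any function of the independent messages $W=(W_1,\dots,W_K)$ and the past $\mathbf r$. UE $k$ decodes $W_k$ from its own $y_k$. No node is given any CSI. We distinguish two classes.

- In a **pilot-only protocol**, $\mathbf s[t]$ is a fixed sequence. The pilots may be shared or non-orthogonal and may have any admissible power.
- In a **general protocol**, $s_k[t]$ is any function of the past $y_k$.

Rates are counted per slot, including uplink slots. The DoF are the $\limsup$, as $P\to\infty$, of the sum capacity divided by $\ell$. We denote them by $d_{\rm pil}$ and $d$ for the two classes. With free and perfect CSI, the DoF would be $K$.

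## III. Channel Prediction Under Aging

### A. What Cannot Be Predicted

Let $S_0(\omega)=1$ for $|\omega|\le\pi\delta$ and $S_0(\omega)=1/P$ for $\pi\delta<|\omega|\le\pi$. Let $\xi[t]$ be the Gaussian process with spectrum $S_0$. For a sequence $f$ on a finite set of slots, define the Cameron–Martin norm

$$\|f\|_*=\sup_w\frac{|\sum_tw_tf[t]|}{(\mathbb E|\sum_tw_t\xi[t]|^2)^{1/2}} .$$

This is a Hilbert norm, and $|f[t]|\le\|f\|_*$. For vector sequences we add the squared norms of the components. Adding $f$ to $\xi$ changes its law by a relative entropy of $\|f\|_*^2$. Also define

$$\Gamma(t,p)=\ln\left|\frac{\sqrt t+\sqrt p}{\sqrt t-\sqrt p}\right|,\qquad\text{so that}\quad\int_0^t\Gamma(t,p)\,dp=2t. \tag{1}$$

The function $\Gamma(t,\cdot)$ increases on $(0,t)$ and decreases afterwards.

The first lemma constructs channel perturbations that a given set of measurements cannot see.

**Lemma 1.** *Fix $\lambda_0\in(0,1]$ and let $\gamma=2\sqrt{\delta\ell}/(1+2\pi\delta/\lambda_0)$. Take finitely many pairs $(p_i,\mathbf s_i)$ with $p_i\in\{1,\dots,\tau\}$ and $\mathbf s_i\in\mathbb C^m$. There is an $m\times m$ matrix sequence $\mathbf F[t]$, $t\le\tau$, with the following properties.*

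*(a) $\mathbf F[t]=\mathbf 0$ for $t\le0$, and $\mathbf s_i^{\rm T}\mathbf F[p_i]=\mathbf 0$ for all $i$.*

*(b) For $t\in\{1,\dots,\tau\}$ different from all $p_i$,*

$$\frac1m\ln\big|\det(\sqrt P\,\mathbf F[t])\big|^2\ge2\gamma\sqrt t-2\lambda_0\tau-\frac2m\sum_i\Gamma(t,p_i)-6\ln\ell .$$

*(c) Let $a[t]$ be the constant $1$ or an entry of $\mathbf H[t]$. Then $\|a\mathbf F\mathbf v\|_*\le Z$ for all unit vectors $\mathbf v$ and all choices of the pairs, where $\mathbb EZ^2\le C/\ell^2$.*

*Proof:* See Appendix A.

In particular, $\|\mathbf F[t]\mathbf v\|\le1$ for large $P$. By (b), the log-uncertainty grows like $\sqrt t$, and each measurement removes an explicit amount of it.

### B. What Can Be Predicted

The second lemma shows that the prediction exponent $1-\delta/\mu$ survives delay and small, arbitrary perturbations of the measurements.

Divide time into blocks of $K_0$ slots. For each entry $(m,k)$ of a $K\times K$ matrix, let $\Lambda_{mk}$ contain exactly $j_0$ slots of every block, and put $\mu=j_0/K_0$. Each $p\in\Lambda_{mk}$ carries a linear *measurement*

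$$o(\mathbf X)=X_{mk}+l(\mathbf X),\qquad\|l\|\le\epsilon_0, \tag{2}$$

where $l$ may differ between measurements.

**Lemma 2.** *Fix an integer $B\ge1$, $\eta>0$, $\delta'<\mu$ and $0<a<1-\delta'/\mu$. There are $\epsilon_0,C>0$ such that the following holds for large $P$ and all such sets and measurements. Every matrix function $\mathbf f\in L^2(\mathbb R)$ with spectrum in $[-\pi\delta',\pi\delta']$ satisfies, at each integer $t$,*

$$\|\mathbf f(t)\|^2\le CP^{-a}\Big(\|\mathbf f\|_{L^2}^2+P\sum|o(\mathbf f(p))|^2\Big),$$

*where the sum is over the measurements with $t-P^\eta\le p\le t-B$.*

*Proof:* See Appendix B.

## IV. Downlink Transmission With Uplink Pilots

If a fraction $\alpha$ of the slots carries pilots, each UE can be sounded at rate $\alpha/K$. Zero-forcing on the predicted channel then gives $K(1-\alpha)(1-\theta/\alpha)$ DoF, which is largest at $\alpha=\sqrt\theta$. No pilot-only protocol has a loss of smaller order.

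**Theorem 1.** *For all $M\ge K\ge2$ and $\theta<1$,*

$$K(1-\sqrt\theta)^2\le d_{\rm pil}\le K-(K-1)\sqrt\theta\left(\frac{4}{3\sqrt3}-7\theta^{1/4}\right).$$

*The upper bound holds even if the UEs know $\mathbf H$.*

*Proof:* See Appendix C for the lower bound and Appendix D for the upper bound.

**Remark 1.** The bound does not depend on $M$, so more antennas cannot remove the square-root loss. It also covers retrospective schemes such as [10], since the APs may use old pilots in any way.

**Remark 2.** Slot-by-slot converses are ineffective here, because past outputs reveal the current channel much more accurately than past pilots do. We instead work with windows of order $\ln P$ slots. In each window, we add to one UE's channel a multiple of another UE's channel, in a way that the pilots cannot detect.

## V. Downlink Transmission With General Protocols

### A. The Echo Protocol

Each downlink slot gives every UE one measurement of its channel. After the UE has decoded its symbol, the residual is exactly what the APs failed to predict, and it is cheap to send back. The protocol combines this observation with modulo precoding [13]. Returning downlink observations to the transmitter was proposed for channel training in [14], [15].

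Use any $K$ antennas, so that $\mathbf H$ is square. Fix $a<1-\theta$ and a small $\eta>0$, and set

$$A=\sqrt P/2,\qquad\sigma=P^{-a/2+4\eta},\qquad Q=\lfloor P^{a/2-6\eta}\rfloor .$$

A symbol $q_k$ has real and imaginary parts in $\{0,\dots,Q-1\}$. A frame consists of $v$ downlink subframes followed by $u$ uplink subframes, each with $K$ slots. Let $\hat{\mathbf H}$ be the APs' current prediction.

*Downlink slot $m$ of a subframe.* Let $\mathbf c$ be $\sigma\mathbf q-\hat{\mathbf H}^{\rm T}\mathbf e_m$ reduced modulo $Q\sigma$ in each real coordinate. The APs send $\mathbf x=A(\mathbf e_m+\hat{\mathbf H}^{-\rm T}\mathbf c)$. Then

$$\mathbf y/A=(\hat{\mathbf H}^{\rm T}\mathbf e_m+\mathbf c)+\boldsymbol\varepsilon,\qquad\boldsymbol\varepsilon=\big((\mathbf H-\hat{\mathbf H})^{\rm T}\mathbf x+\mathbf z\big)/A. \tag{3}$$

The first term lies in $\sigma\mathbb Z[i]^K$ and equals $\sigma\mathbf q$ modulo $Q\sigma$. UE $k$ rounds to this lattice and obtains both $q_k$ and $\varepsilon_k$. It quantizes $\varepsilon_k$ with step $P^{-1/2}$.

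*Uplink slot $k$ of a subframe.* The UEs send $\mathbf s=A(\mathbf e_k+\sigma\mathbf q)$, where their symbols now carry the quantized residuals of the frame. The APs decode by rounding $\hat{\mathbf H}^{-1}\mathbf r/A-\mathbf e_k$ to $\sigma\mathbb Z[i]^K$.

Each downlink slot thus yields a perturbed sample of one row of $\mathbf H$, and each uplink slot yields a perturbed sample of one column. Every entry is sampled at rate $1/K$, although every slot also carries symbols.

**Theorem 2.** *For all $M\ge K$ and $\theta<1$, we have $d\ge K(1-\theta)^2$.*

*Proof:* See Appendix C.

### B. Converse for All Protocols

**Theorem 3.** *Fix $M\ge K\ge2$ and let $\delta\to0$. Then $K-d\ge K^2\delta(1-o(1))$. If $M=K$, then $K-d\ge2K^2\delta(1-o(1))$.*

*Proof:* See Appendix E.

Theorems 1–3 combine into the main result.

**Corollary 1.** *For every $M\ge K\ge2$, as $\delta\to0$,*

$$K-d_{\rm pil}=\Theta(\sqrt\delta),\qquad K^2\delta(1-o(1))\le K-d\le2K^2\delta .$$

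*If $M=K$, then*

$$d=K-2K^2\delta+o(\delta).$$

**Remark 3.** The factor two comes from two separate costs. The uplink must occupy a fraction $K\delta$ of the slots to tell the APs how the channel has changed. The unpredictable part of the channel then takes a further fraction $K\delta$ from the downlink slots. Block fading has only the first cost, because the channel does not change between training and data.

## VI. Numerical Results

The table evaluates the formulas for $K=20$ and Doppler shifts in the range used in [3].

| $f_DT_s$ | Block-fading rule $K(1-\theta)$ | Echo $K(1-\theta)^2$ | Pilots $K(1-\sqrt\theta)^2$ | Uplink share, echo / pilots |
|---|---|---|---|---|
| 0.0005 | 19.6 | 19.2 | 14.7 | 2% / 14% |
| 0.001 | 19.2 | 18.4 | 12.8 | 4% / 20% |
| 0.002 | 18.4 | 16.9 | 10.3 | 8% / 28% |

The echo and pilot columns are achievable DoF. The converses concern small $\theta$ and do not certify optimality at these particular values. If $K$ is optimized and enough antennas are available, the two schemes reach about $4/(27\delta)$ and $1/(16\delta)$ DoF.

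## VII. Conclusions

Under Jakes fading, the best pilot-only TDD downlink has a DoF loss proportional to the square root of the Doppler bandwidth. Echoing the decoding residuals makes the loss linear. For $M=K$, no protocol has a smaller first-order loss. For slow aging, most of the pilot-only loss is therefore caused by the protocol.

Three questions remain open: the sharp constant in Theorem 1, the first-order constant for $M>K$ (between one and two), and the behavior at finite SNR. Our results also assume ideal reciprocity and a common Doppler bandwidth.

## Appendix A: Proof of Lemma 1

*1) Exponentials.* Let $\operatorname{Re}\lambda=\lambda_0$ and $w(\zeta)=\sum_{t\le\tau}w_t\zeta^{\tau-t}$, a polynomial. Let $\mathcal P$ be the Poisson average at $e^{-\lambda}$, and let $\varpi(\lambda)$ be the harmonic measure there of the arc $|\omega|\le\pi\delta$. Subharmonicity of $\ln|w|$ and Jensen's inequality give

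$$|w(e^{-\lambda})|^2\le P^{1-\varpi(\lambda)}\,\mathcal P[|w|^2S_0]\le\frac{3}{\lambda_0}P^{1-\varpi(\lambda)}\frac1{2\pi}\int|w|^2S_0\,d\omega .$$

Hence $\|e^{\lambda t}\|_*^2\le Ce^{2\lambda_0\tau}P^{1-\varpi(\lambda)}$.

The Poisson kernel of the disk is the periodization of that of the half-plane. For $|\nu|\le\pi\delta$, it follows that

$$\varpi(\lambda+i\nu)\ge\frac1\pi\int_{-\pi\delta}^{\pi\delta}\frac{\lambda_0\,du}{|\lambda+i\nu-iu|^2}\ge\frac{2\delta\lambda_0}{(|\lambda|+2\pi\delta)^2}\ge\frac2\ell\operatorname{Re}\frac{\gamma^2}{4\lambda}.$$

The spectral representation of $a$ has orthogonal increments supported in $|\nu|\le\pi\delta$. Therefore

$$\mathbb E\|ae^{\lambda t}\|_*^2\le CPe^{2\lambda_0\tau}\exp\Big(-2\operatorname{Re}\frac{\gamma^2}{4\lambda}\Big). \tag{4}$$

*2) Superposition.* Let $b$ be analytic with $|b|\le1$ in the right half-plane. Put $F_b(t)=te^{\gamma\sqrt t}b(\sqrt t)$ for $t>0$ and $F_b(t)=0$ otherwise. Its Laplace transform is

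$$\phi(\lambda)=2e^{\gamma^2/(4\lambda)}\int_0^\infty\zeta^3b(\zeta)e^{-\lambda(\zeta-\zeta_0)^2}d\zeta,\qquad\zeta_0=\frac{\gamma}{2\lambda}.$$

Deform the path to the segment $[0,\zeta_0]$ followed by the ray $\zeta_0+r\lambda^{-1/2}$, $r\ge0$. Both lie in the right half-plane. The exponential in the integrand has modulus at most one on the segment and equals $e^{-r^2}$ on the ray. Thus

$$|\phi(\lambda)|\le C(|\zeta_0|^4+|\lambda|^{-2})e^{\operatorname{Re}\gamma^2/(4\lambda)}\le C\ell^2|\lambda|^{-2}e^{\operatorname{Re}\gamma^2/(4\lambda)},$$

uniformly in $b$. Laplace inversion on $\operatorname{Re}\lambda=\lambda_0$, Minkowski's inequality and (4) give

$$\Big(\mathbb E\sup_b\|aF_b\|_*^2\Big)^{1/2}\le C\ell^2\sqrt P\,e^{\lambda_0\tau}. \tag{5}$$

*3) Constraints.* We use a Blaschke–Potapov product [16]. Start with $\mathbf B_0=\mathbf I$ and set

$$\mathbf B_i(\zeta)=\mathbf B_{i-1}(\zeta)\Big(\mathbf I-\boldsymbol\Pi_i+\frac{\zeta-\sqrt{p_i}}{\zeta+\sqrt{p_i}}\,\boldsymbol\Pi_i\Big).$$

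Here $\boldsymbol\Pi_i$ is a rank-one orthogonal projector with $\mathbf s_i^{\rm T}\mathbf B_{i-1}(\sqrt{p_i})(\mathbf I-\boldsymbol\Pi_i)=\mathbf 0$. The final product $\mathbf B$ is a contraction in the right half-plane. It satisfies $\mathbf s_i^{\rm T}\mathbf B(\sqrt{p_i})=\mathbf 0$ and $\ln|\det\mathbf B(\sqrt t)|=-\sum_i\Gamma(t,p_i)$.

For $t>0$, define

$$\mathbf F[t]=\ell^{-3}P^{-1/2}e^{-\lambda_0\tau}\,te^{\gamma\sqrt t}\,\mathbf B(\sqrt t).$$

Properties (a) and (b) are immediate. Property (c) is (5) applied to the entries of $\mathbf B\mathbf v$. ∎

## Appendix B: Proof of Lemma 2

We use Beurling's sampling theorem; see [17]. If a separated set $\Lambda$ has lower uniform density greater than $\beta$, then $\|g\|_{L^2}^2\le C\sum_{p\in\Lambda}|g(p)|^2$ for all $g\in L^2$ with spectrum in $[-\pi\beta,\pi\beta]$.

For $\beta<\mu$, the constant is uniform over the $1$-separated sets that have at least $\mu|I|-C_0$ points in every interval $I$. Otherwise, there would be such sets and unit-norm functions whose sample energies tend to zero. Restrict the sets to increasingly long intervals that carry almost all of these functions, and place the pieces one after another. The resulting set has lower density at least $\mu$ and violates the theorem.

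Take $t=0$ and choose $a<\beta_0<1-\delta'/\mu$. Let $\varphi,\chi$ be smooth functions with values in $[0,1]$ and support in $(-\pi\beta_0,\pi\beta_0)$. Choose them so that $\varphi$ has mean $a$ over $[-\pi,\pi]$ and $\chi=1$ on its support. Let $\Omega$ be the outer function in the unit disk with boundary modulus $P^{\varphi/2}$, so that $\Omega(0)=P^{a/2}$. Define

$$\Phi(s)=\frac1{2\pi}\int_{-\pi}^{\pi}\chi(\omega)\Omega(e^{i\omega})e^{i\omega\mu s}\,d\omega .$$

Since $\Omega$ is analytic and $|(1-\chi)\Omega|\le1$ on the circle,

$$|\Phi(0)|\ge P^{a/2}-1,\qquad\sum_{j\ge1}|\Phi(j/\mu)|^2\le1,\qquad|\Phi|\le\sqrt P .$$

Integration by parts gives $|\Phi(s)|\le C_j\sqrt P\,\ell^j|s|^{-j}$ for every $j$. Hence $\sum_{p<-P^\eta}|\Phi(p)|^2\le1$ for large $P$.

The function $\mathbf g=\Phi\mathbf f$ has bandwidth $\delta'+\beta_0\mu<\mu$. Apply the sampling inequality to its $(m,k)$ entry on the set

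$$(\Lambda_{mk}\cap(-\infty,-B])\cup\{j/\mu:j\ge1\}.$$

The future points and the points before $-P^\eta$ contribute at most $2\sup\|\mathbf f\|^2\le2\|\mathbf f\|_{L^2}^2$. At the remaining points, substitute $f_{mk}(p)=o(\mathbf f(p))-l(\mathbf f(p))$. Summing over the entries gives

$$\|\mathbf g\|_{L^2}^2\le C\Big(\|\mathbf f\|_{L^2}^2+P\sum|o(\mathbf f(p))|^2+\epsilon_0^2\sum_{p\in\mathbb Z}\|\mathbf g(p)\|^2\Big).$$

The last sum equals $\|\mathbf g\|_{L^2}^2$, so it is absorbed for small $\epsilon_0$. Finally, $|\Phi(0)|\,\|\mathbf f(0)\|\le\|\mathbf g\|_{L^2}$. ∎

## Appendix C: Achievability in Theorems 1 and 2

*1) Predictor.* Choose $\delta'>\delta$ with $a<1-\delta'/\mu$. Let $\psi$ be the sinc function with $\psi(0)=1$ and spectrum $[-\pi(\delta'-\delta),\pi(\delta'-\delta)]$. Extend $\mathbf H$ to continuous time with the same spectrum. Suppose the APs know noisy measurements $\tilde o=o(\mathbf H[p])+\zeta/\sqrt P$ of the form (2). They set $\hat{\mathbf H}[t]=\hat{\mathbf f}(t)$, where $\hat{\mathbf f}$ minimizes

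$$J(\mathbf f)=\|\mathbf f\|_{L^2}^2+P\sum|\psi(p-t)\tilde o-o(\mathbf f(p))|^2$$

over the functions and measurements of Lemma 2. The function $\mathbf f^\star=\psi(\cdot-t)\mathbf H$ is admissible. Applying Lemma 2 to $\hat{\mathbf f}-\mathbf f^\star$ gives

$$\|\hat{\mathbf H}[t]-\mathbf H[t]\|^2\le CP^{-a}J(\mathbf f^\star)\le CP^{-a}\Big(\|\mathbf f^\star\|_{L^2}^2+\sum|\zeta|^2\Big). \tag{6}$$

This bound is deterministic. The measurements may therefore depend on the channel and the data.

*2) Good segments.* We run the protocol in separate segments of about $P^{2\eta}$ slots. The first $P^\eta$ slots of a segment, rounded up to whole frames, carry only uplink pilots. Call a segment good if, in each of its slots, $\|\mathbf f^\star\|_{L^2}^2$, $\|\mathbf z\|^2$ and $\|\mathbf H^{-1}\|^2$ are at most $P^{3\eta}$.

Each condition fails with probability $O(P^{-3\eta})$. For the last one, note that the distance of each column from the span of the others is the modulus of a nondegenerate complex Gaussian. A segment is thus good with probability $1-O(P^{-\eta})$.

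In a good segment, (6) has $|\zeta|^2\le CP^{3\eta}$ as long as all earlier decisions were correct. It then gives

$$\|\hat{\mathbf H}-\mathbf H\|\le CP^{-a/2+2\eta},\qquad\|\hat{\mathbf H}^{-1}\|\le2P^{3\eta/2},\qquad Q\sigma\|\hat{\mathbf H}^{-1}\|\to0. \tag{7}$$

*3) Echo protocol.* Here $\mu=1/K$ and $B=K(u+v)$. The initial pilots are uplink subframes with $\mathbf q=\mathbf 0$. We argue by induction over the slots of a good segment.

By (7), the power constraints hold and $\boldsymbol\varepsilon$ in (3) is $o(\sigma)$. The uplink error $\hat{\mathbf H}^{-1}((\mathbf H-\hat{\mathbf H})\mathbf s+\mathbf z)/A$ is also $o(\sigma)$. All rounding decisions are therefore correct.

A symbol carries $(a-12\eta)\ell-o(1)$ nats, and a quantized residual needs at most $(1-a+8\eta)\ell+O(1)$ nats. The residuals fit into their own frame if

$$u(a-12\eta)>v(1-a+8\eta). \tag{8}$$

At the end of the frame, the APs know $\mathbf H^{\rm T}(\mathbf e_m+\hat{\mathbf H}^{-\rm T}\mathbf c)$ for each downlink slot and $\mathbf H(\mathbf e_k+\sigma\mathbf q)$ for each uplink slot. The errors are $O(P^{-1/2+3\eta/2})$. By (7), these are measurements of the form (2), one for each entry in each subframe. This completes the induction.

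In bad segments, signals are clipped to meet the power constraints. The fading is mixing, so the fraction of bad segments converges to $O(P^{-\eta})$. An outer code meeting the Gilbert–Varshamov bound corrects them at a relative rate loss that vanishes as $P\to\infty$. We obtain $K\frac{v}{u+v}(a-12\eta)$ DoF.

Condition (8) can be met whenever $u/(u+v)>\theta$, by taking $a$ close to $1-\theta$ and $\eta$ small. Letting $u/(u+v)\downarrow\theta$ proves Theorem 2.

*4) Pilot-only protocol.* In each block of $K_0$ slots, every UE sends $j_0$ pilots of amplitude $A$ alone. In the other slots, the APs send $\mathbf x=A\sigma\hat{\mathbf H}^{-\rm T}\mathbf q$. By (7), UE $k$ receives $A(\sigma q_k+o(\sigma))$ for any $a<1-\delta/\mu$. The same outer code gives $K(1-K\mu)(1-\delta/\mu)$ DoF. Letting $\mu\to\sqrt{\delta/K}$ gives $K(1-\sqrt\theta)^2$. ∎

## Appendix D: Converse in Theorem 1

*1) Conventions.* These also apply in Appendix E. Consider reliable codes with rates $R_k$ and sum rate $R$. Let $\alpha=|\mathcal U|/n$, $n_d=|\mathcal D|$, and

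$$\Delta_k=n_d\ell-nR_k,\qquad\epsilon=K-\frac R\ell=K\alpha+\sum_k\frac{\Delta_k}{n\ell}. \tag{9}$$

We let $n\to\infty$ and then $P\to\infty$. Fano terms are absorbed in $O(n)$, so $\Delta_k\ge-O(n)$.

Put $\mathbf G=\mathbf H+(2KP)^{-1/2}\mathbf N$, where $\mathbf N$ has i.i.d. $\mathcal{CN}(0,1)$ entries. By the power constraints, the system is equivalent to one with channel $\mathbf G$ and fresh Gaussian noise whose input-dependent variance lies in $[1/2,1]$. Each column $\mathbf g_k$ has a spectral matrix of at least $cS_0\mathbf I$.

*2) Reduction to two UEs.* Let UE $k_0$ have the largest rate, and fix $k\ne k_0$. Let $\mathcal C$ consist of $\mathbf H$, $\mathbf G$ and the uplink noise. It determines $\mathbf r$ and is independent of $W$.

Put $\bar y_j=\lfloor\mathbf g_j^{\rm T}\mathbf x\rceil$. Replacing $y_j$ by $\bar y_j$ loses only $O(n)$ nats. Fano's inequality therefore gives

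$$\mathsf H(\bar y_k|W_k,\mathcal C)\le\Delta_k+O(n),\qquad nR_{k_0}\le\mathsf H(\bar y_k,\bar y_{k_0}|W_k,\mathcal C)+O(n). \tag{10}$$

Cut time into windows of $\tau=\lceil w\ell\rceil$ slots, where $w$ is chosen below. For a given window, let $U$ consist of

- $W_k$ and the earlier windows of $\bar y_k$ and $\mathbf G$;
- the entire processes $\mathbf h_{k_0}$ and $\mathbf g_{k_0}$;
- the uplink noise and the values $\mathbf G[p]\mathbf s[p]$ up to the end of the window.

Given $U$, the inputs $\mathbf x$ of the window are independent of $\mathcal C$. For a deterministic sequence $\mathbf g$ on the window, define

$$\Psi(u,\mathbf g)=\mathsf H\big((\lfloor\mathbf g^{\rm T}[t]\mathbf x[t]\rceil)_{t\in\mathcal D\cap\text{window}}\,\big|\,U=u\big).$$

By the chain rule, $\mathsf H(\bar y_k|W_k,\mathcal C)$ is the sum over the windows of $\mathbb E\Psi(U,\mathbf g_k)$.

*3) An undetectable shift.* Apply Lemma 1 to the window, with $m=K-1$ and the pilot vectors $(s_j[p])_{j\ne k_0}$. Let $\mathbf f=\mathbf F\mathbf v$ for a unit vector $\mathbf v$. Replace $\mathbf g_j$ by $\mathbf g_j+f_j\mathbf h_{k_0}$ for all $j\ne k_0$.

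By (a), this leaves $U$ unchanged. By (c), it changes the joint law of $(U,\mathbf g_k)$ by a relative entropy of $O(\ell^{-2})$. Also, $\Psi(u,\mathbf g)\le\sum_t\ln(C+CP\|\mathbf g[t]\|^2)$. Pinsker's inequality and Cauchy–Schwarz therefore give

$$\mathbb E\Psi(U,\mathbf g_k+f_k\mathbf h_{k_0})\le\mathbb E\Psi(U,\mathbf g_k)+o(\tau\ell).$$

This use of two plausible channels follows the idea in [18].

The original and shifted rounded outputs differ by $f_k\mathbf h_{k_0}^{\rm T}\mathbf x+O(1)$. Together they determine $\bar y_{k_0}[t]$ with mean-square error $O(|f_k[t]|^{-2})$. Hence

$$\mathsf H(\bar y_k,\bar y_{k_0}\text{ in the window}\,|\,U,\mathbf g_k)\le2\,\mathbb E\Psi(U,\mathbf g_k)-\sum_t\ln|f_k[t]|^2+o(\tau\ell).$$

Summing over the windows and using (10), we obtain

$$\sum_{t\in\mathcal D}\ln(P|f_k[t]|^2)\le2\Delta_k+\Delta_{k_0}+o(n\ell). \tag{11}$$

*4) Summation.* For $\mathbf v$ uniform on the sphere, the mean of $\ln|f_k[t]|^2$ is the logarithm of the squared norm of row $k$ of $\mathbf F[t]$, minus a constant. Choose $\mathbf v$, for each $k$ and each window, so that the sum over $t$ is at least its mean.

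Sum (11) over $k\ne k_0$. Hadamard's inequality bounds the left side from below by the determinant in Lemma 1(b). The right side is at most $3\sum_j\Delta_j+o(n\ell)$.

Now average over the $\tau$ offsets of the window grid. The square root of a slot's position has mean at least $\frac23\sqrt\tau$. By (1), each pilot contributes on average at most

$$\frac1\tau\sum_{t\ne p}\Gamma(t,p)\le2(\tau+1)$$

to the sums of $\Gamma$, where $t$ and $p$ range over $\{1,\dots,\tau\}$. With $\kappa=1/(1+2\pi\delta/\lambda_0)$, (9) gives

$$\epsilon\ge K\alpha+\tfrac89(K-1)(1-\alpha)\kappa\sqrt{\delta w}-\tfrac23(K-1)\lambda_0w-\tfrac43\alpha w-o(1).$$

Take $w=\frac34K(1-\sqrt\theta)$ and $\lambda_0=\delta\theta^{-1/4}$. The coefficient of $\alpha$ is then nonnegative. The remaining terms are at least

$$(K-1)\sqrt\theta\left(\frac4{3\sqrt3}\,\frac{(1-\sqrt\theta)^{1/2}}{1+2\pi\theta^{1/4}}-\frac{\theta^{1/4}}2\right)\ge(K-1)\sqrt\theta\left(\frac4{3\sqrt3}-7\theta^{1/4}\right).\qquad∎$$

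## Appendix E: Proof of Theorem 3

We may assume $\epsilon\le2K^2\delta$. Then $\alpha=O(\delta)$ and $\Delta_k=O(\delta n\ell)$. Constants in $O(\cdot)$ terms that display $\delta$ do not depend on $\delta$. Terms $o(n\ell)$ refer to $P\to\infty$ with $\delta$ fixed.

We use two maximum-entropy bounds for $\mathbf V\in\mathbb C^m$. If $\mathbb E\ln(1+\|\mathbf V\|^2)=O(\ell)$, comparison with a density proportional to $(1+\|\mathbf v\|^2)^{-m-1/\ell}$ gives

$$\mathsf h(\mathbf V)\le m\,\mathbb E\ln(1+\|\mathbf V\|^2)+O(\ln\ell). \tag{12}$$

If $\mathbf A$ and $\mathbf b$ are functions of $U$, comparison with a Gaussian gives

$$\mathsf h(\mathbf V|U)\le\mathbb E\|\mathbf A\mathbf V-\mathbf b\|^2-\mathbb E\ln\det(\mathbf A^{\rm H}\mathbf A)+m\ln\pi. \tag{13}$$

Both apply to lattice vectors after adding a uniform dither.

### A. The Cost of Unpredictability

For every $M$, we show that

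$$\epsilon\ge K\alpha+K^2\delta(1-o(1)). \tag{14}$$

*1) Entropy deficits.* Fano's inequality gives $nR\le\mathsf h(\mathbf y)-\mathsf h(\mathbf y|W)+O(n)$. Therefore

$$\epsilon n\ell\ge K\alpha n\ell+\mathsf h(\mathbf y|W)-O(n). \tag{15}$$

Let $\mathbf u[t]=\lfloor\mathbf H^{\rm T}[t]\mathbf x[t]\rceil$ and $D_t=K\ell-\mathsf H(\mathbf u[t]\,|\,\mathbf u^{t-1})$. The same inequality gives $\mathsf H(\mathbf u)\ge nR-O(n)$. Thus $\sum_{t\in\mathcal D}D_t\le\epsilon n\ell+O(n)$, and each $D_t\ge-O(1)$.

Let $\mathbf f$ be a function of $\mathbf u^{t-1}$ with $0<\|\mathbf f\|\le1$. Apply (12) to the coordinate of $\mathbf u[t]$ along $\mathbf f$, and bound the other $K-1$ coordinates by their power. This gives

$$\mathbb E\ln(1+|\mathbf u^{\rm T}[t]\mathbf f|^2)\ge\mathbb E\ln(P\|\mathbf f\|^2)-D_t-O(\ln\ell). \tag{16}$$

*2) Windows.* Fix a large integer $T$. Put $\tau_0=\lceil\delta\ell K^2T^2/4\rceil$, $\tau=T\tau_0$ and $\lambda_0=\sqrt\delta$. Cut time into windows of length $\tau$.

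For each window, condition on $W$, the earlier outputs and the uplink noise. Also condition on $\mathbf G$ in the *revealed slots*, meaning all earlier windows and all uplink slots of this window. The inputs in the window are then causal functions of its downlink outputs. Given its past, each output is Gaussian with the covariance it would have for fixed inputs.

The UEs' channels are independent, and conditional covariances are monotone in the prior covariance. The window therefore contributes at least

$$K\,\mathbb E\ln\det\boldsymbol\Sigma-O(\tau)$$

to $\mathsf h(\mathbf y|W)$. Here $\boldsymbol\Sigma$ is the covariance of $(\mathbf x^{\rm T}[t]\boldsymbol\xi[t]+z[t])_t$ over the downlink slots, given $\boldsymbol\xi$ in the revealed slots. The realized inputs are treated as constants, and $\boldsymbol\xi$ consists of $M$ independent copies of $\xi$.

Since $\boldsymbol\Sigma\succeq\mathbf I$, keeping only the slots in one residue class modulo $T$ can only decrease the determinant. The remaining determinant is a product of successive prediction variances $V_t\ge1$. For any sequence $\boldsymbol\phi$ that vanishes in the revealed slots, Cauchy–Schwarz gives

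$$V_t\ge1+\frac{|\mathbf x^{\rm T}[t]\boldsymbol\phi[t]|^2}{\|\boldsymbol\phi\|_*^2+\sum_p|\mathbf x^{\rm T}[p]\boldsymbol\phi[p]|^2}, \tag{17}$$

where $p$ runs over the earlier downlink slots of the class in the window.

*3) Test sequences.* Let $t$ lie beyond the first $\tau_0$ slots of its window. Apply Lemma 1 with $m=K$, origin $t-\tau_0$, and the end of the window as horizon. After the origin, impose

- $\mathbf u^{\rm T}[p]\mathbf F[p]=\mathbf 0$ at the earlier downlink slots $p$ of the class;
- $\mathbf F[p]=\mathbf 0$ at all uplink slots, which counts as $K$ constraints each.

Take $\mathbf f=\mathbf F\mathbf v$, where $\mathbf v$ is a top right singular vector of $\mathbf F[t]$. Then $\mathbf f$ depends only on $\mathbf u^{t-1}$, and $\|\mathbf f[t]\|^2\ge|\det\mathbf F[t]|^{2/K}$.

Use $\boldsymbol\phi=\mathbf H\mathbf f$ in (17). We have $\mathbf x^{\rm T}\boldsymbol\phi=\mathbf u^{\rm T}\mathbf f+O(1)$ in every downlink slot. By Lemma 1(c), the denominator is at most a random variable of mean $O(\tau)$. With (16), this yields

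$$\mathbb E\ln V_t\ge\mathbb E\ln(P\|\mathbf f[t]\|^2)-D_t-O(\ln\ell).$$

By (1), the downlink constraints have $\sum\Gamma\le2\tau_0/T$. Let $E_t$ be the sum of $\Gamma$ over the constrained uplink slots. Lemma 1(b) gives

$$\ln(P\|\mathbf f[t]\|^2)\ge2\gamma\sqrt{\tau_0}-\frac{4\tau_0}{KT}-2\lambda_0\tau-2E_t-6\ln\ell=KT\delta\ell\,(1-O(\sqrt\delta))-2E_t-o(\ell).$$

Each uplink slot contributes at most $\int_0^{2\tau}\Gamma(\tau_0,p)\,dp=O(\tau)$ to $\sum_tE_t$. Hence $\sum_tE_t=O(\delta^2n\ell)$.

*4) Summation.* At least $n_d-n/T-\tau$ downlink slots were treated in step 3. Averaging over the $T$ classes and using (15), we obtain

$$\epsilon\ge K\alpha+K^2\delta\Big(1-\frac1T\Big)-\frac{K\epsilon}{T}-O(\delta^{3/2}).$$

Letting $\delta\to0$ and then $T\to\infty$ proves (14).

### B. The Cost of Informing the APs

Let $M=K$. We show that $\alpha\ge K\delta(1-o(1))$. Together with (14), this completes the proof.

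*1) A second plausible channel.* Given $(W,\mathbf r)$, draw $(\mathbf H',\mathbf y')$ as an independent copy of $(\mathbf H,\mathbf y)$. The input $\mathbf x$ is a function of $(W,\mathbf r)$ and is common to both. The uplink has $K$ outputs per slot, so

$$I(\mathbf H,\mathbf x;\mathbf H')\le I(W,\mathbf r;\mathbf H')=I(\mathbf H;\mathbf r|W)\le K\alpha n\ell+O(n). \tag{18}$$

Let $\bar{\mathbf x}=\lfloor\mathbf x\rceil$. Fano's inequality gives $\mathsf H(\bar{\mathbf x}|\mathbf H)\ge nR-O(n)$. By (18),

$$\mathsf H(\bar{\mathbf x}|\mathbf H,\mathbf H')\ge Kn_d\ell-O(\delta n\ell). \tag{19}$$

*2) The two channels are nearly parallel.* Fix $k$. Since $\mathsf h(y_k|W_k)\le\Delta_k+O(n)$, and likewise for $y_k'$,

$$\mathsf h(y_k,y_k')\le nR_k+2\Delta_k+O(n)\le n_d\ell+O(\delta n\ell).$$

The causal chain rule gives $\mathsf h(y_k,\mathbf r|W,\mathbf H)\ge0$. Using the conditional independence of the two copies,

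$$\mathsf h(y_k,y_k'|\bar{\mathbf x},\mathbf H,\mathbf H')\ge2\,\mathsf h(y_k|W,\mathbf r,\mathbf H)\ge-2\,\mathsf h(\mathbf r)\ge-O(\delta n\ell).$$

It follows that

$$I(\bar{\mathbf x};y_k,y_k'|\mathbf H,\mathbf H')\le n_d\ell+O(\delta n\ell). \tag{20}$$

In each downlink slot, apply (13) to the quadratic form

$$\|\mathbf x\|^2/P+|\mathbf h_k^{\rm T}\mathbf x-y_k|^2+|\mathbf h_k'^{\rm T}\mathbf x-y_k'|^2 .$$

Its mean at the dithered $\bar{\mathbf x}$ is $O(1)$. Its determinant is at least $P^{1-K}(\|\mathbf h_k\|^2+P\|\mathbf h_k\wedge\mathbf h_k'\|^2)$. Writing $b_t=\mathbb E\ln(1+P\|\mathbf h_k[t]\wedge\mathbf h_k'[t]\|^2)$, we obtain

$$\mathsf H(\bar{\mathbf x}|y_k,y_k',\mathbf H,\mathbf H')\le(K-1)n_d\ell-\sum_{t\in\mathcal D}b_t+O(n).$$

With (19) and (20), this gives $\sum_{t\in\mathcal D}b_t=O(\delta n\ell)$. The uplink slots add only $O(\delta n\ell)$. Therefore some residue class $\mathcal T$ modulo $T_1=\lfloor1/(2\delta)\rfloor$ satisfies

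$$\sum_{t\in\mathcal T}b_t=O(\delta^2n\ell). \tag{21}$$

*3) Parallel channels share $K\delta$ DoF.* Write $\mathbf h,\mathbf h'$ for $\mathbf h_k,\mathbf h_k'$. For $t\in\mathcal T$, define

$$\mathbf v[t]=\sqrt P\,\big(h_1[t]h_j'[t]-h_j[t]h_1'[t]\big)_{j=2}^K+\tilde{\mathbf z}[t],$$

where $\tilde{\mathbf z}$ is fresh unit-variance Gaussian noise. If $\mathbf h$ were independent of $\mathbf h'$, then $\mathbf v$ would be Gaussian given $\mathbf h'$, with some covariance $\boldsymbol\Sigma(\mathbf h')$. Data processing for relative entropy, (12) and (21) give

$$I(\mathbf h;\mathbf h')\ge\mathbb E\ln\det\boldsymbol\Sigma(\mathbf h')-\mathsf h(\mathbf v|\mathbf h')\ge\mathbb E\ln\det\boldsymbol\Sigma(\mathbf h')-O(\delta^2n\ell). \tag{22}$$

The matrix $\boldsymbol\Sigma$ has the form $\mathbf I+\mathbf B\mathbf B^{\rm H}$ with $\mathbf B$ linear in $\mathbf h'$. Its log-determinant is therefore plurisubharmonic, a type of argument also used in [19]. Removing an independent circularly symmetric component from $\mathbf h'$ can only decrease its mean.

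Fix $\eta\in(0,1)$ and put $\nu=(1-\eta)\pi\delta$. Let $a[t]$ be Gaussian with a flat spectrum on $[-\eta\pi\delta,\eta\pi\delta]$. For small $c$, the covariance of

$$\mathbf h''[t]=c\,a[t]\,(e^{i\nu t},e^{-i\nu t},0,\dots,0)^{\rm T}$$

is dominated by that of $\mathbf h'$. We may thus replace $\mathbf h'$ by $\mathbf h''$ in the determinant. By monotonicity, we may also replace $\mathbf h$ by a process with independent entries and a small flat spectrum on the band.

The signal part of $\mathbf v[t]$ is then $c\sqrt P\,a[t]$ times

$$\big(h_1e^{-i\nu t}-h_2e^{i\nu t},\ -h_3e^{i\nu t},\ \dots,\ -h_Ke^{i\nu t}\big).$$

Removing the factors $c\,a[t]$ costs $O(n)$, because $\mathbb E|\ln|a[t]||<\infty$. The $K-1$ components are independent and stationary. The first has bandwidth $(2-\eta)\delta$, and the others have bandwidth $\delta$. Sampling on $\mathcal T$ causes no aliasing.

Szegő's inequality states that an $m\times m$ Toeplitz matrix with positive symbol $S$ has log-determinant at least $\frac m{2\pi}\int\ln S$. It gives

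$$\mathbb E\ln\det\boldsymbol\Sigma(\mathbf h')\ge(K-\eta)\delta n\ell-O(n).$$

The columns of $\mathbf H$ are independent, so $I(\mathbf H;\mathbf H')\ge\sum_kI(\mathbf h_k;\mathbf h_k')$. Combining this with (18) and (22), and letting $\eta\to0$, yields $K\alpha\ge K^2\delta-O(\delta^2)$. ∎
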